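\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\Lambda}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\grass}{\mathfrak{Grass}^T_d}
\newcommand{\Max}{\operatorname{max-topdeg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
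\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}

\title{Top-stable degenerations of representations with arbitrary tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huisgen-Zimmermann's main theorem on top-stable degenerations concerns modules whose top has no repeated simple summands. We extend it to all finite dimensional modules. In particular, we classify the modules with exactly one proper top-stable degeneration, and we bound the lengths of chains and the dimension of the moduli space of maximal top-stable degenerations. Both bounds are optimal for all multiplicities in the top, and the second improves the known bound in the squarefree case as well. We also decide the conjectures which accompany the original theorem. The moduli space is rationally chain connected whenever it is connected; on the other hand, every projective variety occurs once an isolated point is added.
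\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ and a basic finite dimensional $K$-algebra $\la$ with radical $J$. A degeneration $M'$ of a finite dimensional left $\la$-module $M$ is \emph{top-stable} if $M'/JM'$ is isomorphic to the top $T=M/JM$. For squarefree $T$, the poset of these degenerations was analyzed by Huisgen-Zimmermann in \cite[Theorem A]{HZ}. Derksen, Huisgen-Zimmermann and Weyman \cite{DHW} subsequently carried two parts of that theorem over to arbitrary tops. They characterized the modules without proper top-stable degenerations, and they showed that the maximal top-stable degenerations of any module $M$ have a projective fine moduli space, denoted here by $\Max(M)$. Our first objective is to remove the squarefreeness hypothesis from the remaining parts. The second is to decide Conjectures 4.6 of \cite{HZ}.

Write $T=\bigoplus_i S_i^{t_i}$ and $M=\bigoplus_k M_k^{s_k}$, with pairwise non-isomorphic simples $S_i$ and pairwise non-isomorphic indecomposables $M_k$, and let $P$ be a projective cover of $M$. The squarefree theory is expressed in terms of
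\begin{itemize}
\item the difference $\ft-\fs$, where $\ft=\sum t_i$ and $\fs=\sum s_k$, and
\item the number $\fm=\dim\Hom_\la(P,JM)-\dim\Hom_\la(M,JM)$.
\end{itemize}
For general $T$, both may vanish although $M$ has proper top-stable degenerations \cite[Example 2.8]{DHW}. The appropriate substitute for $\fm$ turns out to be
$$\fn=\dim\Hom_\la(P,JM)-\dim\rad\End_\la(M)+\sum_i\binom{t_i}2-\sum_k\binom{s_k}2 .$$
This integer is non-negative, and it equals $\fm$ when $T$ is squarefree. We set
$$\mu(M)=\fn+\ft-\fs .$$

A module is \emph{local} if its top is simple. Suppose $L=Q/C$ is local, with $Q$ indecomposable projective. Let $C^-$ be the largest fully invariant submodule of $Q$ contained in $C$, let $C^+$ be the smallest one containing $C$, and put $L^\pm=Q/C^\pm$.

\begin{thmA}[Top-stable degenerations]
Let $M$ be any finite dimensional $\la$-module.

{\rm(1) Chain lengths.} Every proper top-stable degeneration $M'$ of $M$ satisfies $\mu(M')<\mu(M)$. Hence chains of top-stable degenerations of $M$ have length at most $\fn+\ft-\fs$.

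{\rm(2) Existence.} $M$ has a proper top-stable degeneration if and only if $\mu(M)>0$.

{\rm(3) Unique existence.} $M$ has exactly one proper top-stable degeneration if and only if $M\cong L\oplus N^b\oplus M_0$, where $L$ and $N$ are local, $\mu(M)=\mu(L\oplus N^b)$, and one of the following holds:
\begin{itemize}
\item[(a)] $\mu(L)=1$, $N\in\{L^+,L^-\}$, and $b\ge0$.
\item[(b)] $\mu(L)=\mu(N)=0$, $\mu(L\oplus N)=1$, and $b\ge1$.
\item[(c)] $b=1$, $L=Q/C_1$ and $N=Q/C_2$, where $C_1\subsetneq C_2$ are fully invariant in an indecomposable projective $Q$, the image of $\End_\la(Q)$ in $\End_K(C_2/C_1)$ is isomorphic to $K[x]/(x^3)$, and $C_2/C_1$ is free over this image.
\end{itemize}
In each case, $M$ is a direct sum of local modules.

{\rm(4) Bases.} Let $M'$ be a top-stable degeneration of $M$, and let $z_1,\dots,z_\ft$ be top elements generating $P$. There are presentations $M\cong P/D$, $M'\cong P/D'$ and a set of elements $pz_r$ with $p$ a path, closed under passage to right subpaths of $p$, which induces a basis of both quotients.

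{\rm(5) Maximal degenerations.} The dimension of $\Max(M)$ is at most $\fn$. If $\fs=\ft$, it is at most $\max\{0,\fn-1\}$.

{\rm(6) The case $\fn=0$.} The poset of top-stable degenerations of $M$ is then anti-isomorphic to the poset of nonempty faces of a polytope of dimension $\ft-\fs$. In particular, it is finite, and there are exactly two proper ones if $\ft-\fs=1$. Each of its members $M'$ is a direct sum of top-stable degenerations of the indecomposable summands of $M$, and satisfies $M\le_{\rm ext}M'$.

{\rm(7) Optimality.} For any multiplicities $t_i$, any $\fs\in\{1,\dots,\ft\}$ and any $\fn\ge0$, each of the bounds in {\rm(1)} and {\rm(5)} is attained by a module with these invariants over a suitable algebra.
\end{thmA}

Part (2) is a numerical version of \cite[Theorem A]{DHW}, and (4) follows from the argument given in \cite{HZ}; they are included for completeness. For arbitrary tops, the bound on chain lengths given in \cite[3.8]{HZ} is the orbit dimension $\dim\Hom_\la(P,M)-\dim\End_\la(M)$. It exceeds $\mu(M)$ by $\sum\binom{t_i}2-\sum\binom{s_k}2$. For instance, if $M$ has Loewy length $2$, top $S^t$ and endomorphism ring $K$, the bound drops from $t^2-1$ to $(t^2+t-2)/2$.

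For squarefree $T$, the list in (3) reduces to the known criterion $\fm=1$, $\fs=\ft$. In general, unique existence is compatible with arbitrarily large $\mu(M)$. Part (5) lowers the bound $\fm+\ft-\fs-1$ of \cite{HZ} to $\fm$ when $T$ is squarefree and $\ft-\fs\ge2$. Thus the remark in \cite{HZ} that the former bound is attained has to be restricted to $\ft-\fs\le1$.

Conjecture 4.6(1) of \cite{HZ} predicts, for squarefree $T$, that (a) the connected components of $\Max(M)$ are products of projective spaces, and (b) the top-stable degenerations of any given height form finitely many families parametrized by torus orbits. Conjecture 4.6(2) concerns local modules. It predicts that $\Max(M)$ is irreducible, and that a finite poset of top-stable degenerations is catenary, has a unique maximal element, of height $\fm$, and has between $1$ and $\binom\fm j$ elements of height $j$. Call a projective variety \emph{rationally chain connected} if any two distinct points lie on a connected finite union of rational curves.

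\begin{thmB}[Moduli spaces and finite posets]\leavevmode

{\rm(1)} For every module $M$, the variety $\Max(M)$ is either disconnected or rationally chain connected. If $M$ is local, it is rationally chain connected.

{\rm(2)} Let $X$ be any projective variety. Over suitable algebras, there are a local module $M$ such that $\Max(M)$ is a projective cone over $X$, and a module $M$ with top $S_1\oplus S_2$ such that $\Max(M)\cong X\sqcup\{\text{point}\}$.

{\rm(3)} Suppose $M$ has squarefree top and finitely many top-stable degenerations. Then all saturated chains from $M$ to a maximal one have length $\fm+\ft-\fs$. If $M$ is local, there is only one maximal top-stable degeneration.

{\rm(4)} For every $q\ge2$, there is a local module with $\fm=2$ which has exactly $q+2$ top-stable degenerations, $q$ of them of height $1$. There is also a local module with $\fm=3$ whose top-stable degenerations of height $1$ are classified by an elliptic curve, and any family of these over a torus is constant up to isomorphism.
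\end{thmB}

So parts (a) and (b) of Conjecture 4.6(1) are false, already for local modules; its part (c) presupposes them. In Conjecture 4.6(2), irreducibility and the upper bounds fail, while catenarity, uniqueness and the lower bounds hold. By (1), the extra point in (2) cannot be omitted in general. We do not determine exactly which rationally chain connected varieties occur; see Remark 5.2.

As for the method, we work with the action of $\Aut_\la(P)$ on a Grassmannian of submodules of $P$, as in \cite{HZ,DHW}. In \cite{DHW}, a Borel subgroup serves to select one point from each closed orbit. We replace the entire orbit of $M$ by a Borel orbit of least dimension. This dimension is $\mu(M)$, and the closure of the smaller orbit still represents all top-stable degenerations.

Section 2 lists the results we quote, and Section 3 contains general facts about Borel orbits. Theorem A is proved in Section 4 and Theorem B in Section 5. The examples are in Sections 4.C and 5.B.

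\section{Prerequisites}

\noindent\emph{Conventions.} Varieties are reduced, but not necessarily irreducible. Degenerations are counted up to isomorphism, and $M$ counts as a degeneration of itself. The \emph{height} of a top-stable degeneration is the maximal length of a chain leading to it from $M$. A module is \emph{maximal} if it has no proper top-stable degeneration. We view $\la$ as a path algebra modulo relations. A \emph{top element} of $M$ is an element of $eM\setminus JM$, where $e$ is a vertex idempotent. A map $Q\to Q'$ of projectives is \emph{radical} if its image lies in $JQ'$. The order $\le_{\rm ext}$ is generated by $M\le_{\rm ext}U\oplus M/U$ for submodules $U$; it implies the degeneration order. For algebraic groups we refer to \cite{Bor}.

\medskip
\noindent\emph{The Grassmannian setting.} Let $d=\dim M$, and let $\grass$ be the projective variety of submodules $C\subseteq JP$ of codimension $d$ in $P$. The orbits of $G=\Aut_\la(P)$ on $\grass$ correspond to the isomorphism classes of the modules $P/C$. We write $M=P/C$ and $Y=\overline{G.C}$.

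\begin{theorem}[{\cite[3.1, 3.2, 3.6, 5.1]{HZ}}]\leavevmode

{\rm(1)} The top-stable degenerations of $M$ are the modules $P/C'$ with $C'\in Y$.

{\rm(2)} The orbits of the normal subgroup $\U=\id+\Hom_\la(P,JP)$ of $G$ are affine spaces.

{\rm(3)} $Y$ is unirational, and (by a result of Koll\'ar) any two of its points lie in the image of a morphism $\PP^1\to Y$.

{\rm(4)} If $T$ is squarefree, then $G.C\cong\mathbb A^\fm\times(K^*)^{\ft-\fs}$, and $M$ has exactly one proper top-stable degeneration if and only if $\fm=1$ and $\fs=\ft$.
\end{theorem}

\begin{theorem}[{\cite[Theorems A and B, and Section 4]{DHW}}]\leavevmode

{\rm(1)} A maximal module has the form $\bigoplus_{i,j}\la e_i/C_{ij}$, where, for each $i$, the $C_{ij}$ are fully invariant in $\la e_i$ and linearly ordered by inclusion.

{\rm(2)} For any Borel subgroup $\B$ of $G$, the fixed point set $Y^\B$ is the fine moduli space $\Max(M)$.
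\end{theorem}

Suppose that a torus $\T$ acts linearly on a projective space, and that $y$ is a point of this space. Then the $\T$-orbits in $\overline{\T.y}$ correspond to the nonempty faces of the convex hull of the weights occurring in $y$. This correspondence preserves dimensions and the closure order, and each orbit contains the limit of $y$ under a one-parameter subgroup of $\T$; see \cite[Chapter 5]{GKZ}. We will apply this in the Pl\"ucker embedding.

\medskip
\noindent\emph{Three elementary facts.}
\begin{itemize}
\item[(F1)] A direct summand of $M$ has at most as many proper top-stable degenerations as $M$. This follows from the Krull--Schmidt theorem.
\item[(F2)] If $Q$ is indecomposable projective, $D\subsetneq Q$ is fully invariant and $Q/D'\cong Q/D$, then $D'=D$. Indeed, the isomorphism lifts to an automorphism of $Q$.
\item[(F3)] If $f,g$ are linear maps between two nonzero finite dimensional spaces, then some nontrivial linear combination of $f$ and $g$ fails to be bijective.
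\end{itemize}

\section{General facts about Borel orbits}

We start with an arbitrary action of a connected linear algebraic group $G$ on a variety. For a point $y$, let $\mu(y)$ be the dimension of a Borel subgroup of $G$ minus the dimension of a Borel subgroup of the stabilizer $G_y$. This number is constant on orbits. Call a Borel subgroup of $G$ \emph{adapted} to $y$ if it contains a Borel subgroup of $G_y$. Adapted Borel subgroups exist, and one can be chosen so as to contain any given torus of $G_y$.

\begin{observation}
Let $\B$ be a Borel subgroup of $G$ and $Z=\overline{\B.y}$.

{\rm(1)} $\overline{G.y}=G.Z$. If $\overline{G.y}$ is complete, all of its $\B$-fixed points lie in $Z$.

{\rm(2)} $\dim Z\ge\mu(y)$, with equality if $\B$ is adapted to $y$.

{\rm(3)} $\mu(y')<\mu(y)$ for all $y'\in\overline{G.y}\setminus G.y$.
\end{observation}

\begin{proof}
(1) The first assertion is classical: $G.Z$ is the projection of the closed set $\{(g\B,z)\mid g^{-1}z\in Z\}$ along the complete variety $G/\B$, and so is closed. In the complete case, the orbit of a $\B$-fixed point is closed and has parabolic stabilizers, so it contains no other $\B$-fixed point. Its intersection with $Z$ is nonempty, complete and $\B$-stable, and hence contains a fixed point by Borel's theorem.

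(2) The identity component of $\B\cap G_y$ is a connected solvable subgroup of $G_y$. It is a Borel subgroup of $G_y$ if $\B$ is adapted.

(3) Take $\B$ adapted to $y$. By (1), we may assume $y'\in Z\setminus\B.y$. Then $\mu(y')\le\dim\B.y'<\dim Z=\mu(y)$.
\end{proof}

Let $E$ be a finite dimensional algebra with $E/\rad E\cong\prod_jM_{r_j}(K)$. Its unit group is connected. A Borel subgroup of this group has rank $\sum r_j$, and its unipotent part has dimension $\dim\rad E+\sum\binom{r_j}2$. On applying Observation 3.1(3) to the classical module variety, where the stabilizer of $M$ is $\Aut_\la(M)$, we obtain a statement about all degenerations.

\begin{corollary}
The number $\dim\End_\la(M)-\sum_k\binom{s_k}2$ increases strictly under every proper degeneration, top-stable or not. \qed
\end{corollary}

We return to $G=\Aut_\la(P)$ and $M=P/C$.

\begin{lemma}
Let $\B$ be adapted to $C$, with unipotent part $\B_u$. Then $\dim\B_u.C=\fn$, and $\B$ has a maximal torus $\T$ with $\dim\T.C=\ft-\fs$. Moreover, $\mu(C)=\mu(M)$.
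\end{lemma}

\begin{proof}
The algebra $\End_\la(P)$ has radical $\Hom_\la(P,JP)$ and semisimple quotient $\prod M_{t_i}(K)$. The stabilizer $G_C$ is the unit group of the algebra $\{f\mid f(C)\subseteq C\}$. The latter maps onto $\End_\la(M)$ with nilpotent kernel $\Hom_\la(P,C)$, so its semisimple quotient is $\prod M_{s_k}(K)$. Also,
$$\dim\Hom_\la(P,JP)-\dim\Hom_\la(P,C)=\dim\Hom_\la(P,JM).$$
Consequently, the ranks of $\B$ and of the Borel subgroup $(\B\cap G_C)^\circ$ of $G_C$ are $\ft$ and $\fs$, and the dimensions of their unipotent parts differ by $\fn$. Choose $\T$ so as to contain a maximal torus of $\B\cap G_C$.
\end{proof}

\begin{lemma}
If $M=M_1\oplus M_2$, then $\mu(M)\ge\mu(M_1)+\mu(M_2)$. In case of equality, every top-stable degeneration of $M$ is a direct sum of top-stable degenerations of $M_1$ and $M_2$.
\end{lemma}

\begin{proof}
Write $P=P_1\oplus P_2$ and $C=C_1\oplus C_2$ accordingly. The torus acting by scalars on $P_1$ and on $P_2$ fixes $C$, so it lies in an adapted Borel subgroup $\B$. Its centralizer in $G$ is $\Aut_\la(P_1)\times\Aut_\la(P_2)$, and $\B$ meets this centralizer in a Borel subgroup $\B_1\times\B_2$ \cite[11.15]{Bor}. Thus the irreducible variety $\overline{\B.C}$ of dimension $\mu(M)$ contains $\overline{\B_1.C_1}\times\overline{\B_2.C_2}$, whose dimension is at least $\mu(M_1)+\mu(M_2)$. In case of equality the two varieties coincide, and Observation 3.1(1) applies.
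\end{proof}

\section{Degenerations of modules with arbitrary tops}

\subsection*{4.A. Proof of Theorem A, parts (1), (2) and (4)--(6)}

Let $\B=\B_u\T$ be as in Lemma 3.3, and put $Z=\overline{\B.C}$.

(1) This is Observation 3.1(3), combined with Lemma 3.3.

(2) If $\mu(M)=0$, then $M$ is maximal by (1). Otherwise, take a $\B$-fixed point $C'\in Z$. Since $\mu(C')=0$, the degeneration $P/C'$ is proper.

(4) Write $M'=P/D'$ with $D'\in Y$. Start with the $z_r$. Inductively, select a basis of $J^{l+1}M'/J^{l+2}M'$ from the products of arrows with the elements selected for $J^lM'/J^{l+1}M'$. The resulting set is closed under right subpaths. The points $D\in Y$ for which it induces a basis of $P/D$ form an open neighborhood of $D'$, and this neighborhood meets $G.C$.

(5) By Observation 3.1(1), $\Max(M)=Z^\B\subseteq Z^\T$. Let $X$ be an irreducible component of $Z^\T$. Choose a linear form in the Pl\"ucker coordinates which is a $\T$-eigenvector and does not vanish identically on $X$. Its nonvanishing locus $Z_0\subseteq Z$ is affine and $\T$-stable. Since $\T$ is linearly reductive and acts trivially on $X$, restriction maps $K[Z_0]^\T$ onto $K[X\cap Z_0]$. The general $\T$-orbit in $Z$ has dimension at least $\dim\T.C$, and invariant functions are constant on orbits. Hence
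$$\dim X\le\dim K[Z_0]^\T\le\dim Z-(\ft-\fs)=\fn .$$
If $\fs=\ft$ and $\fn>0$, then $Z^\B$ lies in $Z\setminus\B.C$, which has dimension at most $\fn-1$.

(6) Here $\B_u$ fixes $C$. Being normal in $\B$, it fixes $Z$ pointwise, and $Z=\overline{\T.C}$. We check that distinct $\T$-orbits of $Z$ lie in distinct $G$-orbits. Suppose that $y$ and $gy$ belong to $Z$. Then $\B_u$ and $g^{-1}\B_ug$ are maximal connected unipotent subgroups of $G_y$, and so are conjugate in $G_y$. Thus $gh$ normalizes $\B_u$ for some $h\in G_y$. The normalizer of $\B_u$ is $\B$, whence $gy=ghy\in\B.y=\T.y$. Observation 3.1(1), applied to each point of $Z$, now identifies the poset of top-stable degenerations with that of the $\T$-orbits in $\overline{\T.C}$. This gives the polytope.

Since $\mu(M)=\ft-\fs$, and since $\ft-\fs$ is additive on direct sums and never exceeds $\mu$, equality holds in Lemma 3.4 for every decomposition of $M$, and all summands have $\fn=0$. The assertion about direct sums follows by induction.

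Finally, each top-stable degeneration has the form $P/C'$ with $C'=\lim_{\tau\to\infty}\lambda(\tau)C$, for a one-parameter subgroup $\lambda$ of $\T$. The weight spaces $P_j$ of $\lambda$ are submodules of $P$, and $C'$ is the graded module associated with $C$ by the filtration $P_{\le j}=\bigoplus_{i\le j}P_i$. If $M_{\le j}$ is the image of $P_{\le j}$ in $M$, we obtain $P/C'\cong\bigoplus_jM_{\le j}/M_{\le j-1}$. Therefore $M\le_{\rm ext}P/C'$. \qed

\subsection*{4.B. Unique existence}

In this subsection, ``degeneration'' means ``top-stable degeneration''. Note that a unique proper degeneration is necessarily maximal.

\begin{proposition}
A module with exactly one proper degeneration is a direct sum of local modules.
\end{proposition}

\begin{proof}
Suppose not. By (F1) and Theorem A(2), we may assume that $M$ is indecomposable with $\ft\ge2$ and has a unique proper degeneration $M'$. On factoring out the annihilator, we may also assume that $M$ is faithful.

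Call a filtration $0=U_0\subset\dots\subset U_\ft=M$ a \emph{local series} if all of its factors are local. Every top element generates the term $U_1$ of some local series. The direct sum of the factors of a local series is a degeneration of $M$ with top $T$, and it is proper because $M$ is indecomposable. So the factors of every local series are the indecomposable summands of $M'$, in some order.

Fix a vertex idempotent $e$ with $eT\ne0$. By Theorem 2.2(1), the summands of $M'$ with top $\la e/Je$ are of the form $\la e/D_j$, with fully invariant $D_1\subseteq D_2\subseteq\cdots$. By (F2), the annihilator in $\la e$ of any top element $z\in eM$ is one of the $D_j$. As these elements span $eM$, we get $D_1M=0$, and so $D_1=0$. Thus $\la e$ is a factor of every local series.

Choose a local series with $U_k/U_{k-1}\cong\la e$ and $k$ as large as possible. Then $k<\ft$, since $\la e$ is projective and $M$ is indecomposable. Put $U=U_{k+1}/U_{k-1}$ and $N=U_{k+1}/U_k$. The top of $U$ has length $2$. Any local series of $U$ can be inserted into the given series of $M$, so it has the factors $\la e$ and $N$. By the choice of $k$, its upper factor is never $\la e$, and hence is always $N$. Since $U$ has a local series whose upper factor has top $\la e/Je$, we infer $N\cong\la e/D$, where $D\ne0$ is one of the $D_j$.

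Consequently $U\cong(\la e)^2/C$ with $C\subseteq(Je)^2$ and $\dim C=\dim D$. Let $\pi$ be any nontrivial $K$-linear combination of the two projections $(\la e)^2\to\la e$. Then $\la e/\pi(C)$ is the upper factor of a local series of $U$. By (F2), $\pi(C)=D$, so $\pi$ maps $C$ bijectively onto $D$. This contradicts (F3).
\end{proof}

Let $L=Q_1/C_1$ and $N=Q_2/C_2$ be local, with projective covers $Q_1,Q_2$. We take $Q_1=Q_2$ if the tops agree. The number
$$\kappa(L,N)=\dim\Hom_\la(Q_1,N)-\dim\Hom_\la(L,N)$$
is the codimension of $\{f\mid f(C_1)\subseteq C_2\}$ in $\Hom_\la(Q_1,Q_2)$. Note that $\kappa(L,L)=\mu(L)$. Put
$$\delta(L,N)=\kappa(L,N)+\kappa(N,L)-\varepsilon,$$
where $\varepsilon=1$ if $L$ and $N$ are non-isomorphic with equal tops, and $\varepsilon=0$ otherwise. For a direct sum of local modules $L_k$, the difference $\sum\binom{t_i}2-\sum\binom{s_k}2$ counts the pairs with $\varepsilon=1$. Hence
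\begin{equation}
\mu\Bigl(\bigoplus_kL_k\Bigr)=\sum_k\mu(L_k)+\sum_{k<l}\delta(L_k,L_l). \tag{$*$}
\end{equation}
By Lemma 3.4, $\delta\ge0$. The next lemma uses curves of the type employed throughout \cite{HZ,DHW}.

\begin{lemma}
{\rm(1)} For $f:Q_1\to Q_2$, the module $L\oplus N$ degenerates to
$$Q_1/(C_1\cap f^{-1}(C_2))\ \oplus\ Q_2/(C_2+f(C_1)).$$
This degeneration is proper if $f$ is radical and $f(C_1)\not\subseteq C_2$. It is also proper if $Q_1=Q_2$, $f=\id$, and $C_1,C_2$ are incomparable.

{\rm(2)} If $\delta(L,N)>0$, one of these two situations occurs, possibly with $L$ and $N$ interchanged.

{\rm(3)} Consider any proper degeneration of $L\oplus N$ obtained as in {\rm(2)}. If $N$ is maximal and is a summand of it, then $N\cong L^+$ or $N\cong L^-$.
\end{lemma}

\begin{proof}
(1) Apply the automorphisms $(u,v)\mapsto(u,v+\tau f(u))$ to $C=C_1\oplus C_2$. The limit for $\tau\to\infty$ is $C'=(C_1\cap f^{-1}(C_2))\oplus(C_2+f(C_1))$. In the first situation, this is a nonconstant curve in the affine variety $\U.C$, so $C'\in\overline{\U.C}\setminus\U.C$. All $\U$-orbits in $G.C$ have the same dimension, whence $C'\notin G.C$. In the second situation, $Q_1/(C_1\cap C_2)$ has larger dimension than both $L$ and $N$.

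(2) Suppose that all radical maps, in either direction, carry one kernel into the other. Then $\delta>0$ forces $Q_1=Q_2$. Now $\kappa(L,N)$ is $0$ if $C_1\subseteq C_2$ and $1$ otherwise, and symmetrically for $\kappa(N,L)$. If $C_1$ and $C_2$ were comparable, we would get $\delta=0$.

(3) The quotient of $Q_2$ in the degeneration differs from $N$ in dimension, so $N$ is isomorphic to the quotient of $Q_1$. Thus $Q_1=Q_2$, and (F2) yields
$$C_1\cap f^{-1}(C_2)=C_2\qquad\text{or}\qquad C_1+f(C_2)=C_2,$$
according to the direction of $f$. In both cases $C_1$ and $C_2$ are comparable, so $f$ is radical and hence nilpotent. In the first case, $C_2\subseteq C_1^-$ and $f$ is injective on $C_1^-/C_2$, whence $C_2=C_1^-$. In the second, $C_1^+\subseteq C_2$ and $f$ is surjective on $C_2/C_1^+$, whence $C_2=C_1^+$.
\end{proof}

\begin{lemma}
Suppose that $L,N$ are maximal, $\delta(L,N)\ge2$, and $L\oplus N^b$ has exactly one proper degeneration for some $b\ge1$. Then {\rm(c)} of Theorem {\rm A(3)} holds, up to interchanging $L$ and $N$.
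\end{lemma}

\begin{proof}
By (F1), $L\oplus N$ has exactly one proper degeneration. By Theorem 2.1(4), its top is not squarefree. So $Q_1=Q_2=Q$, and $C_1\ne C_2$ are fully invariant.

Assume that $C_1,C_2$ are incomparable. One of the two numbers $\kappa$ is at least $2$, so there is a radical $f$ with, say, $f(C_1)\not\subseteq C_2$. The degenerations given by $f$ and $\id$ are isomorphic. By (F2), $C_2+f(C_1)$ is one of $C_1\cap C_2$ and $C_1+C_2$, and it can only be the latter. But then the nilpotent map $f$ is surjective on $(C_1+C_2)/C_2\ne0$, which is absurd.

So we may renumber the kernels to have $C_1\subsetneq C_2$, with $N$ being either of the two quotients. Let $E$ be the image of $\End_\la(Q)$ in the endomorphism ring of $V=C_2/C_1$. The two numbers $\kappa$ are $0$ and $\dim E$, whence $\delta=\dim\rad E$. For a submodule $V'\subseteq V$, write $Q/V'$ for the quotient of $Q$ by the preimage of $V'$. By Lemma 4.2(1), each nonzero $f\in\rad E$ yields the proper degeneration $Q/\ker f\oplus Q/\im f$. This degeneration is maximal, so (F2) shows that the unordered pair $\{\ker f,\im f\}=\{V_1,V_2\}$ does not depend on $f$.

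Number the $V_i$ so that the $f$ with kernel $V_1$ and image $V_2$ are dense in $\rad E$. Then every $f\in\rad E$ induces a map $V/V_1\to V_2$. The determinant of this map vanishes on a cone of dimension $\delta-1\ge1$ in $\rad E$. The nonzero elements of the cone have kernel $V_2$ and image $V_1$; in particular, $V_1\subsetneq V_2$. The cone therefore lies in the subspace $\{f\in\rad E\mid f(V_2)=0,\ f(V)\subseteq V_1\}$, all of whose nonzero elements induce bijections $V/V_2\to V_1$. By (F3), this subspace has dimension at most $1$. Hence $\delta=2$.

Pick $x\in\rad E$ with kernel $V_1$ and image $V_2$. Then $x^2\ne0$, so $E=K[x]/(x^3)$. Moreover $\im x^2=V_1=\ker x$, which means that $V$ is free over $E$.

Finally, if $b\ge2$, the unique proper degeneration of $L\oplus N^b$ has the summand $Q/V_1\oplus Q/V_2\oplus N$. Since $x(V_2)\ne0$ and $x(V)\not\subseteq V_1$, Lemma 4.2(1) shows that this summand is not maximal, for either choice of $N$. So $b=1$.
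\end{proof}

\begin{proof}[Proof of Theorem A(3)]
\emph{Necessity.} Let $M'$ be the unique proper degeneration of $M$. By Proposition 4.1, $M$ is a direct sum of local modules.

First suppose that $M=L\oplus M_1$ with $L$ local and not maximal. Then $L$ has a unique proper degeneration $L'$, and $\mu(L)=1$ by Theorem 2.1(4). Since $M'\cong L'\oplus M_1$, the module $M_1$ is maximal. Let $N$ be a local summand of $M_1$ with $\delta(L,N)>0$. The only proper degeneration of $L\oplus N$ is $L'\oplus N$, so $N\cong L^\pm$ by Lemma 4.2. If $L=Q/C$, some radical endomorphism $f$ of $Q$ satisfies $f(C)\not\subseteq C$, and a fortiori $f(C^+)\not\subseteq C^-$. Thus $L^+\oplus L^-$ is not maximal, and at most one of $L^+,L^-$ is a summand of $M_1$. Write $M_1=N^b\oplus M_0$, where $N\in\{L^+,L^-\}$, $b\ge0$, and $M_0$ has neither of the two as a summand. Then $(*)$ gives $\mu(M)=\mu(L\oplus N^b)$, and (a) holds.

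Now suppose that all local summands of $M$ are maximal. By $(*)$, two of them satisfy $\delta(L,N)>0$. They are non-isomorphic, since $\delta(L,L)=2\mu(L)=0$. As $L^\pm=L$ and $N^\pm=N$, Lemma 4.2 provides a proper degeneration of $L\oplus N$ which has neither $L$ nor $N$ as a summand. Hence $L$ and $N$ are precisely the indecomposables whose multiplicity is smaller in $M'$ than in $M$. It follows that $\delta$ vanishes on all other pairs of isomorphism types of local summands of $M$. One of $L,N$ has multiplicity $1$ in $M$, for otherwise $L\oplus N$ would be a summand of the maximal module $M'$. Say $L$ has multiplicity $1$ and $N$ has multiplicity $b$. Then $\mu(M)=b\,\delta(L,N)=\mu(L\oplus N^b)$. If $\delta(L,N)=1$, we have (b). Otherwise, Lemma 4.3 gives (c).

\emph{Sufficiency.} By Lemma 3.4, $M_0$ is maximal and we may assume $M=L\oplus N^b$. In each case $\mu(M)>0$, so it suffices to show that $Y$ consists of at most two orbits.

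(a) Let $L=Q/C$ and $E=\End_\la(Q)$. The subalgebra preserving $C$ has codimension $1$, so it has the form $K\oplus I$ with $I$ a hyperplane in $\rad E$. We have $I\supseteq\rad^2E$, for otherwise $I+\rad^2E=\rad E$, and $I$ would generate $E$. Hence $I$ is an ideal, and $\bar E=E/I$ has the form $K[\omega]/(\omega^2)$. Since $IC^+=IC\subseteq C^-$, the quotient $C^+/C^-$ is an $\bar E$-module, generated by $V_0=C/C^-$. By the definition of $C^-$, no nonzero $v\in V_0$ satisfies $\omega v\in V_0$. Thus $C^+/C^-\cong\bar E\otimes V_0$.

The group $G$ acts on $(C^+/C^-)^{b+1}=\bar E^{b+1}\otimes V_0$ through its quotient $\GL_{b+1}(\bar E)$. The module $M$ corresponds to $D\otimes V_0$, where $D\subseteq\bar E^{b+1}$ is the line $K\oplus0$ if $N=L^-$, and the hyperplane $K\oplus\bar E^b$ if $N=L^+$. There are two $\GL_{b+1}(\bar E)$-orbits of lines, those inside and those outside $\omega\bar E^{b+1}$. Dually, there are two orbits of hyperplanes.

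(b) Here $P=Q_1\oplus Q_2^b$ and $C=C_1\oplus C_2^b$. We define a subalgebra $A\subseteq\End_\la(P)$ whose unit group $A^\times$ is parabolic in $G$. If the tops of $L$ and $N$ differ, let $A=\End_\la(P)$. Otherwise choose $\{i,j\}=\{1,2\}$ with $C_i\not\subseteq C_j$, and let $A$ consist of the maps whose components from copies of $Q_i$ to copies of $Q_j$ are radical. In the latter case, every map carrying $C_i$ into $C_j$ is radical, as $C_i$ is fully invariant. In both cases, the maps preserving $C$ therefore have codimension $b\,\delta(L,N)=b$ in $A$. So $\dim A^\times.C=b$.

Consequently, some map $f$ from $Q_1$ to $Q_2$, or from $Q_2$ to $Q_1$, is admitted as a component in $A$ and fails to carry one kernel into the other. For $c\in K^b$, let $f_c\in A$ have the components $c_1f,\dots,c_bf$. The points $(\id+f_c).C$ are distinct, and hence dense in $A^\times.C$. The map $c\mapsto(\id+f_c).C$ extends to $\PP^b$. According to the direction of $f$, the extension sends $[c_0:c]$ to
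$$\bigl((C_1\cap f^{-1}(C_2))\oplus C_2^b\bigr)+\{(c_0u,c_1f(u),\dots,c_bf(u))\mid u\in C_1\}$$
or to
$$\Bigl\{(u,v)\in(C_1+f(C_2))\oplus C_2^b\ \Big|\ c_0u-\sum_lc_lf(v_l)\in C_1\Bigr\};$$
note that these spaces have constant dimension. The image of $\PP^b$ is thus $\overline{A^\times.C}$, which meets every orbit in $Y$ by Observation 3.1(1). The hyperplane $c_0=0$ is mapped to a single orbit of $\GL_b(K)\subseteq\Aut_\la(Q_2^b)$.

(c) Write $C_2/C_1=E\otimes V_0$ with $E=K[x]/(x^3)$. As in (a), the group $G$ acts through $\GL_2(E)$, and $M$ corresponds to $(0\oplus E)\otimes V_0$. So every point of $Y$ corresponds to $D\otimes V_0$ for a $3$-dimensional $E$-submodule $D\subseteq E^2$. By the elementary divisor theorem, such a $D$ is conjugate to $0\oplus E$ or to $x^2E\oplus xE$.
\end{proof}

\subsection*{4.C. Examples and proof of Theorem A(7)}

All of our examples come from one construction. Let $R$ be a finite dimensional algebra with $R/\rad R=\prod_iM_{t_i}(K)$. Let $\fb\subseteq R$ be the preimage of the product of the upper triangular matrix algebras, and put $\B=\fb^\times$. If $R$ is basic, then $\fb=R$.

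\begin{lemma}
Let $D$ be a subspace of a finite dimensional right $\fb$-module $V$, and let $Z$ be the closure of the $\B$-orbit of $D$ in the Grassmannian of $V$. Then there is a module $M$ over a basic algebra, whose top has multiplicities $t_i$, with the following properties. Its top-stable degenerations correspond to the $\B$-orbits in $Z$, ordered by specialization. Moreover, $\mu(M)=\dim Z$, the number $\fs$ is the rank of the stabilizer $\B_D$, and $\Max(M)$ is the variety of $\fb$-submodules belonging to $Z$.
\end{lemma}

\begin{proof}
Choose an epimorphism $\fb^r\to V$, and let $D_1\subseteq\fb^r\subseteq R^r$ be the preimage of $D$. View $R^r\oplus R$ as a $(K\times K,R)$-bimodule, and let $P$ be the first column of
$$\la=\begin{pmatrix}R&0\\R^r\oplus R&K\times K\end{pmatrix}.$$
Its top is $R/\rad R$, and $G=R^\times$ acts by right multiplication. The subspace $C=D_1\oplus\fb$ of $R^r\oplus R$ is a submodule of $JP$. Put $M=P/C$. Passage to the basic algebra of $\la$ changes neither $G$ nor its action on $R^r\oplus R$.

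The stabilizer of the subspace $\fb\subseteq R$ in $G$ is $\B$. Hence $G_C=\B_D$, the group $\B$ is adapted to $C$, and $\overline{\B.C}\cong Z$. For the same reason, distinct $\B$-orbits in $\overline{\B.C}$ lie in distinct $G$-orbits. Now apply Observation 3.1 and Lemma 3.3.
\end{proof}

\begin{example}[Proof of Theorem A(7)]
Let positive integers $t_1,\dots,t_a$ with sum $t$ be given, together with $1\le s\le t$ and $n\ge0$. For a basic algebra $A$ with primitive idempotents $e_1,\dots,e_a$, let $R$ be the block matrix algebra whose $(i,j)$-block consists of the $t_i\times t_j$ matrices over $e_iAe_j$. Then $\fb$ is basic with $t$ simple modules.

Suppose that $V'$ is a local $\fb$-module of dimension $n+1$. Let $V$ be the direct sum of $V'$ and $t-s$ simple modules, chosen so that $V$ has squarefree top. Then $V=v\fb$ is cyclic, and we take $D=Kv$. The orbit of any line $Kw$ is dense in $\PP(w\fb)$, so $Z=\PP(V)$ and $\mu(M)=n+t-s$. The stabilizer $\B_D$ is the unit group of $K+\ann(v)$, and the image of this algebra in $\fb/\rad\fb=K^t$ has dimension $s$. Therefore $\fs=s$ and $\fn=n$.

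For the bound in (1), let $A=K[x]/(x^{n+1})\times K^{a-1}$. A row of the first block of $R$ is a uniserial $\fb$-module; let $V'$ be its submodule of dimension $n+1$. Remove the simple summands of $V$ one at a time, and then descend through $V'$. The resulting composition series consists of cyclic modules. Their generators give a chain of top-stable degenerations of length $n+t-s$.

For the bound in (5), we may assume $n\ge1$. Let $j=\min\{2,a\}$, and let $A$ have radical square zero, with $\rad A=e_1(\rad A)e_j$ of dimension $n$. Row number $t_1$ of $\fb$ is an indecomposable projective $\fb$-module. It has a quotient $V'$ with radical $S^n$, where $S$ is the simple module belonging to the first index of block $j$. The variety $\Max(M)$ consists of the simple submodules of $V$. If $s=t$, it is $\PP^{n-1}$. If $s<t$, then $t\ge2$, so $S$ differs from the top of $V'$. We may then include $S$ among the additional summands of $V$, and $\Max(M)$ contains $\PP^n$. \qed
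\end{example}

\section{The moduli space of maximal degenerations and the conjectures}

\subsection*{5.A. Proof of Theorem B, parts (1) and (3)}

Horrocks \cite{Hor} proved that a connected unipotent group acting on a connected complete variety has connected fixed point set. We need a variant for rational chains. For Grassmannians of submodules over local algebras with radical square zero, such chains were constructed by Ringel \cite{Rin}.

\begin{proposition}
If a connected unipotent group acts on a rationally chain connected projective variety $Y$, then its fixed point set is rationally chain connected.
\end{proposition}

\begin{proof}
By induction along a normal series with factors $\mathbb G_a$, we may assume that the group is $\mathbb G_a$. Let $y\ne y'$ be fixed points. They lie on a connected union of finitely many rational curves $\psi_j(\PP^1)$.

Let $\Sigma_j\subseteq\PP^1\times Y$ be the closure of $\{(\tau,\tau.\psi_j(u))\mid\tau\in K,\ u\in\PP^1\}$, and let $\Gamma_j\subseteq Y$ be its fibre over $\infty$. Since $\Sigma_j$ is stable under the diagonal action of $\mathbb G_a$, the set $\Gamma_j$ is $\mathbb G_a$-stable. The rational map $(\tau,u)\mapsto(\tau,\tau.\psi_j(u))$ on $\PP^1\times\PP^1$ becomes a morphism onto $\Sigma_j$ after finitely many blowups of points over $\tau=\infty$. The fibre of the blown-up surface over $\infty$ is a connected union of rational curves. Hence so is $\Gamma_j$, unless it is a point.

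For $z\in\psi_j(\PP^1)$, the point $\lim_{\tau\to\infty}\tau.z$ lies in $\Gamma_j$. Applying this to $y,y'$ and to the intersection points of the original curves, we find that $\Gamma=\bigcup\Gamma_j$ is connected and contains $y,y'$. Each irreducible component of $\Gamma$ is $\mathbb G_a$-stable. So the finitely many points lying on two components are fixed.

Choose a shortest sequence $y=y_0,\dots,y_r=y'$ in which consecutive points lie on a common component of $\Gamma$. The intermediate points lie on two components, so all $y_i$ are fixed. Each component used thus contains two distinct fixed points. But the closure of a nontrivial $\mathbb G_a$-orbit is an image of $\PP^1=\mathbb G_a\cup\{\infty\}$, and has only one fixed point. Therefore the components used are fixed pointwise.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Let $\B=\B_u\T$ be a Borel subgroup of $G$. By Theorem 2.1(3) and Proposition 5.1, $X=Y^{\B_u}$ is rationally chain connected, and $\Max(M)=X^\T$. If $\T$ acts trivially on $X$, we are done. This is the case for local $M$, since $\T$ then consists of scalars. Otherwise, some $\T$-orbit in $X$ has a weight polytope with at least two vertices. Then $X^\T$ meets at least two of the projectivized weight spaces. These are disjoint closed sets which cover $X^\T$, so $X^\T$ is disconnected.
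\end{proof}

\begin{proof}[Proof of Theorem B(3)]
By Theorem 2.1(4), the orbit corresponding to a top-stable degeneration $M'$ is affine of dimension $\mu(M')$. Its boundary therefore has pure codimension $1$ in its closure \cite[21.12.7]{EGA}. Since $Y$ has finitely many orbits, each component of this boundary is an orbit closure. Thus $\mu$ drops by exactly $1$ at each step of a saturated chain, and it vanishes precisely on the maximal degenerations. If $M$ is local, $\Max(M)$ is finite and connected, and hence a point.
\end{proof}

\begin{remark}
Not every rationally chain connected variety occurs. Let $K=\mathbb C$. Orbit closures in module varieties are unibranch by a theorem of Zwara \cite{Zwa}, and this property transfers to $Y$ (see \cite[Section 2]{HZ}). So $Y$ is homeomorphic to its normalization. The latter is simply connected, since a resolution of it is unirational and hence simply connected \cite{Ser}. By \cite{Hor}, the inclusion $Y^{\B_u}\subseteq Y$ induces an isomorphism of algebraic fundamental groups. If $\Max(M)$ is connected, it equals $Y^{\B_u}$, so it cannot be a nodal cubic, for example. We leave the exact determination of the varieties $\Max(M)$ open.
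\end{remark}

\subsection*{5.B. Examples and proof of Theorem B, parts (2) and (4)}

We apply Lemma 4.4 to basic algebras $R$ of linear maps, written on the right.

The first example encodes quadratic equations in a module structure. This device is known from the realization of arbitrary projective varieties as quiver Grassmannians, due to Huisgen-Zimmermann, Hille and Reineke (see \cite{Rei}). In \cite{DHW}, every projective variety is realized as the moduli space of \emph{all} maximal modules with a given top and dimension vector. Here the variety has to be obtained from the degenerations of a single module.

\begin{example}[Proof of Theorem B(2)]
By means of a Veronese embedding, present $X\subseteq\PP(F)$ as a zero set of quadratic forms, and let $k=\dim F$. Let $W$ be the space of bilinear forms $w$ on $F$ with $w(x,x)=0$ for all $[x]\in X$. It contains all alternating forms. Since every quadratic form comes from a bilinear form, $X$ is defined by the equations $w(x,x)=0$, $w\in W$. We view $w$ as the map $x\mapsto w(x,-)$ from $F$ to $F^*$.

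Put $V=D\oplus F\oplus F^*$ with $\dim D=k$. Let $R$ be the local algebra spanned by $\id_V$, $\Hom_K(D,F\oplus F^*)$ and $W$, where maps are extended by zero. The orbit of $D$ consists of the graphs of all maps $D\to F\oplus F^*$, so $Z$ is the full Grassmannian. Hence $M$ is local, and $\Max(M)$ is the variety of all $k$-dimensional $R$-submodules $D'\subseteq V$.

Any such $D'$ lies in $F\oplus F^*$, for otherwise it would contain this $2k$-dimensional space. Let $F_1$ be the projection of $D'$ to $F$, and let $F_2\subseteq F$ be the annihilator of $D'\cap F^*$. Then $\dim F_1=\dim F_2$, and the submodule condition reads $w(F_1,F_2)=0$ for all $w\in W$. The alternating forms force every vector of $F_1$ to be linearly dependent with every vector of $F_2$. So either $F_1=F_2=0$, or $F_1=F_2=Kx$ with $[x]\in X$. The submodules in question are therefore
$$F^*\qquad\text{and}\qquad x^\perp\oplus K(x,\varphi)\quad\text{with }[x]\in X,\ \varphi\in F^*.$$
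Their Pl\"ucker vectors lie in $\bigwedge^kF^*\oplus(F\otimes\bigwedge^{k-1}F^*)\cong K\oplus(F\otimes F)$, where they give the points $[1:0]$ and $[\varphi(x):x\otimes x]$. Thus $\Max(M)$ is the cone over $X$, embedded by $x\mapsto x\otimes x$. For instance, if $X$ consists of two points, we obtain two intersecting lines.

Now adjoin to $R$ the projection of $V$ onto $F^*$ along $D\oplus F$. The new algebra is basic with two simple modules, and $Z$ is still the full Grassmannian. Of the submodules listed, there remain $F^*$ and those with $\varphi(x)=0$. So the new module has top $S_1\oplus S_2$, and its moduli space is $X\sqcup\{\text{point}\}$. \qed
\end{example}

For the last two examples, let $W\subseteq\Hom_K(F,F')$ be a subspace, and take $V=F\oplus F'$, $R=K\id_V\oplus W$ and $D=F$. Then $M$ is local with $\fm=\dim W$, and $Z=Y$ is the closure of the set of graphs of the maps in $W$. For spaces of diagonal matrices, these closures are the matroid Schubert varieties of Ardila and Boocher \cite{AB}, whose orbit structure is known (see \cite{Cro}). For general $W$, they are called Schubert compactifications in \cite{GGK}. We verify directly what we need.

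\begin{example}[A large finite poset]
Let $W$ be a $2$-dimensional space of diagonal $q\times q$ matrices whose entries $\ell_1,\dots,\ell_q\in W^*$ are pairwise linearly independent. Then $Z$ is the closure of $W$ in $(\PP^1)^q$, with $W$ acting by translations. Any two of the $\ell_j$ are coordinates on $W$, so a point of $Z$ with two finite coordinates lies in $W$. For each $j$, the points of $(\PP^1)^q$ whose only finite coordinate is the $j$-th form a single orbit. They belong to $Z$, being limits along the lines parallel to $\ker\ell_j$. The only other point of $Z$ is $(\infty,\dots,\infty)$.

So $M$ has $q+2$ top-stable degenerations, $q$ of them of height $1$. For $q\ge3$, these numbers exceed the conjectured bounds $2^\fm=4$ and $\binom\fm1=2$. \qed
\end{example}

\begin{example}[An elliptic family]
Let $W$ be a $3$-dimensional space of $3\times3$ matrices on which the determinant defines a smooth cubic $\Gamma\subseteq\PP(W)$. A general $W$ has this property by Bertini's theorem, as the determinantal hypersurface is smooth outside the matrices of rank at most $1$. Smoothness at $[w]\in\Gamma$ means that $w$ has rank $2$ and that some element of $W$ induces a nonzero map $\ker w\to F'/\im w$.

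Consider the closure of the set of pairs $([1:w],\text{graph of }w)$ in $\PP(K\oplus W)\times Z$. Each of its points $([c:w],D')$ satisfies the closed conditions
$$(cu,w(u))\in D'\ \text{ for all }u\in F,\qquad cv=w(u)\ \text{ for all }(u,v)\in D'.$$
Hence every point $D'$ of $Z$ outside the dense orbit satisfies $0\oplus\im w\subseteq D'\subseteq\ker w\oplus F'$ for some $w\ne0$. If $w$ is invertible, then $D'=F'$. If $[w]\in\Gamma$, the subspaces $D'\ne F'$ between these bounds form an affine line $O_w$. By smoothness of $\Gamma$, the group $W$ acts transitively on $O_w$. Moreover $O_w\subseteq Z$, since $\ker w\oplus\im w$ is the limit of the graphs of $\tau w$. So the $O_w$ represent exactly the degenerations of height $1$.

As $\Gamma$ contains no line, $[w]$ is the only point of $\PP(W)$ which annihilates the projection of $D'\in O_w$ to $F$. Thus $D'\mapsto[w]$ is a morphism $\bigcup O_w\to\Gamma$ whose fibres are the orbits. Now take a family of these degenerations over a variety $X$, that is, a vector bundle on $X$ with a $\la$-action whose fibres are such degenerations. Local choices of a generating section give local morphisms from $X$ to $\bigcup O_w$. Their composites with the map to $\Gamma$ do not depend on the choices, so they define a morphism $X\to\Gamma$ which records the isomorphism types. If $X$ is a torus, this morphism is constant, because $\Gamma$ has genus $1$. This completes the proof of Theorem B(4). \qed
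\end{example}

\end{document}
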